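\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main-intro}{Theorem \ref{mainthm}}
\newtheorem*{fixed-intro}{Theorem \ref{fixedthm}}
\newtheorem*{group-intro}{Theorem \ref{groupthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\L}{\mathcal L}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{C}P^2}
\newcommand{\CPbar}{\overline{\mathbb{C}P}{}^2}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\defn}[1]{\emph{#1}}

\begin{document}

\title[Length of a trisection]{The Kirby-Thompson length of a trisection is not computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

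\begin{abstract}
We show that no algorithm computes the Kirby-Thompson length $\L(\T)$ of a trisection $\T$ from a diagram, even when the genus and the 4-manifold are both fixed. This settles the first part of Problem 4.116 of the K3 problem list. We also show that there is a connected sum of genus one trisections that cannot be recognized by any algorithm.
\end{abstract}

\maketitle

\section{Introduction}

Kirby and Thompson \cite{KT} measure the complexity of a trisection $\T$ of a closed 4-manifold $X$ by a nonnegative integer $\L(\T)$, its \defn{length}. It comes from a shortest loop in the cut complex that passes through the three handlebodies of $\T$. Their invariant $\L(X)$ is the least length of a trisection of $X$. The two parts of Problem 4.116 of the K3 list \cite{K3}, as described in \cite{DKLR}, ask whether these two numbers can be computed. Dunfield, Kegel, Li, and Ren \cite{DKLR} recently proved that $\L(X)$ cannot be, and they record the question for $\L(\T)$ as open.

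Call a trisection \defn{standard} if it is a connected sum of genus one trisections of $S^4$, $\CP$, and $\CPbar$. Standard trisections have length zero. We prove:

\begin{main-intro}
There is a standard trisection $\T_0$, of genus $g$ say, with the following property. For each $n\geq 1$, no algorithm halts on every genus $g$ diagram of a 4-manifold $X$ with $\L(X)\geq n$ and runs forever on every diagram of $\T_0$. In particular, given a genus $g$ diagram of a trisection $\T$, it is undecidable whether $\L(\T)=0$, and it is undecidable whether $\T$ is diffeomorphic to $\T_0$.
\end{main-intro}

The proof in \cite{DKLR} combines the classification of manifolds with $\L(X)=0$ with Markov's theorem \cite{Markov} that some connected sum of copies of $S^2\times S^2$ is unrecognizable. That argument does not reach $\L(\T)$. When one of Markov's manifolds is such a connected sum, a given trisection of it acquires length zero after enough stabilizations \cite{GK}, but the argument gives no control over how many. We construct trisections for which a fixed number suffices, however long the Kirby calculus needed to simplify the manifold.

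The difficulty of computing $\L(\T)$ is not merely inherited from that of recognizing $X$, for it persists when $X$ is known.

\begin{fixed-intro}
There are a closed 4-manifold $X$ and an integer $g$ such that no algorithm computes $\L(\T)$ from a diagram of a genus $g$ trisection $\T$ of $X$. Nor does any algorithm decide whether two genus $g$ diagrams of $X$ describe diffeomorphic trisections.
\end{fixed-intro}

Both theorems need a way to force the length to be large. For this we use the method of common curves, which Blair, Campisi, Taylor, and Tomova \cite{BCTT}, building on Zupan \cite{Zupan}, developed for bridge trisections and the pants complex. Their observation is that a short path leaves most curves of a curve system untouched, and that untouched curves can be used to split off pieces of the trisection. In the cut complex, each untouched curve either splits a free factor off the fundamental group or eliminates a generator. What remains is bounded independently of the genus.

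\begin{group-intro}
Let $X$ be a closed 4-manifold and let $\ell=\lfloor \L(X)/3\rfloor$. Then $\pi_1(X)$ is the free product of a free group and a group presented by at most $\ell$ generators and by relators of length at most $2^\ell$.
\end{group-intro}

Thus a bound on $\L(X)$ leaves only finitely many fundamental groups, up to free factors. The closest earlier results are those of Asano, Naoe, and Ogawa \cite{ANO}. They cancel handles along paths with at most one edge, and they follow homology classes along longer paths to prove $\L(X)\geq C\sqrt{\log|H_1(X)|}$ when $H_1(X)$ is finite.

Our proofs do not give explicit values of $g$. The manifold in Theorem \ref{fixedthm} has a fundamental group with unsolvable word problem, and we make no claim about trisections of $S^4$.

\subsection{Outline}
Section \ref{sec:trisections} recalls how a framed link with a tunnel system determines a trisection. In Section \ref{sec:uniform}, we show that handle slides performed outside a union of handlebodies cost a number of stabilizations that does not depend on the trivial arcs inside. Section \ref{sec:presentations} stores words in those arcs, producing trisections of fixed genus that depend only on the group elements the words represent. Section \ref{sec:cut} defines the length and studies common curves. The two undecidability theorems are proved in Section \ref{sec:undecidable}.

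\subsection{Terminology, conventions, and notation}
Manifolds are smooth, compact, and oriented, and 4-manifolds are connected. We write $N(\cdot)$ for a closed regular neighborhood. The \defn{exterior} of a graph is the closure of the complement of such a neighborhood. A properly embedded arc in a handlebody is \defn{trivial} if it is parallel into the boundary; its exterior is then a handlebody. We set $W_k=\natural^k S^1\times B^3$ and $Y_k=\partial W_k$, and identify the fundamental group of each with the free group $F_k$ on $x_1,\dots,x_k$. Normal closures are written $\ncl{\cdot}$, and $[a,b]=aba^{-1}b^{-1}$.

A diagram is given to an algorithm as a triangulated surface with curves in its 1-skeleton. A set of inputs is \defn{enumerable} if some algorithm halts on precisely those inputs.

\section{Trisections and tunnel systems}\label{sec:trisections}

\begin{definition}[Gay-Kirby \cite{GK}]
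A genus $g$ \defn{trisection} of a closed 4-manifold $X$ is a decomposition $X=X_1\cup X_2\cup X_3$ such that:
\begin{enumerate}
\item each \defn{sector} $X_i$ is diffeomorphic to some $W_{k_i}$;
\item $H_\alpha=X_3\cap X_1$, $H_\beta=X_1\cap X_2$, and $H_\gamma=X_2\cap X_3$ are genus $g$ handlebodies with common boundary $\Sigma=X_1\cap X_2\cap X_3$.
\end{enumerate}
We write $\T\cong\T'$ if two trisections are diffeomorphic, respecting the labels of the sectors.
\end{definition}

A \defn{cut system} is a set of $g$ disjoint simple closed curves in $\Sigma$ with connected complement. It is a cut system \defn{for} a handlebody bounded by $\Sigma$ if its curves bound disks there. A \defn{diagram} consists of $\Sigma$ and cut systems $\alpha,\beta,\gamma$ for the three handlebodies. The \defn{spine} $H_\alpha\cup H_\beta\cup H_\gamma$ determines the trisection up to diffeomorphism \cite{GK,LP}, and
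\[
\pi_1(X_1)=\pi_1(H_\alpha)/\ncl{\beta},\qquad \pi_1(X)=\pi_1(X_1)/\ncl{\gamma}.
\]
To \defn{stabilize} is to take the connected sum with one of the three genus one trisections of $S^4$. Any two trisections of the same manifold become diffeomorphic after stabilizations \cite{GK}. For $g$ at least the genus of $\T$, let $\T^g$ be the genus $g$ trisection obtained from $\T$ using only the stabilization whose $\beta$ and $\gamma$ curves are parallel.

A framed link $J\subset Y_k$ is \defn{admissible} if surgery on it yields some $Y_m$. Attaching 2-handles to $W_k$ along $J$ and capping off with $W_m$ then gives a closed 4-manifold $X(J)$.

\begin{definition}
A set of \defn{tunnels} for $J$ is a finite set $t$ of disjoint arcs, each meeting $J$ exactly in its endpoints. It is a \defn{tunnel system} if the exterior of $J\cup t$ is a handlebody.
\end{definition}

Suppose that $J$ is admissible and $t$ is a tunnel system. Let $H_\beta=N(J\cup t)$, let $H_\alpha$ be the exterior of $J\cup t$, and let $H_\gamma$ be the result of surgery on $J\subset H_\beta$. Since $H_\beta$ consists of $N(J)$ and 1-handles, $H_\gamma$ is a handlebody and $H_\beta\cup H_\gamma$ is a connected sum of copies of $S^1\times S^2$. These handlebodies form the spine of a trisection $\T(J,t)$ of $X(J)$, of genus $|t|+1$, whose first sector is $W_k$. This construction comes from \cite{GK}; see also \cite{MSZ}.

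\begin{lemma}\label{nested}
If $t\subset t'$ are tunnel systems for an admissible link $J$, then $\T(J,t')\cong\T(J,t)^{|t'|+1}$.
\end{lemma}

\begin{proof}
Let $H$ and $H'$ be the exteriors of $J\cup t$ and $J\cup t'$, arranged so that $H'$ lies in the interior of $H$. The region between them is a collar of $\partial H$ with one 1-handle for each arc of $t'\setminus t$. So $\partial H'$ is a Heegaard surface for $H$. Every Heegaard surface for a handlebody is obtained from a boundary-parallel one by stabilizing \cite{ST}. Hence $\partial H'$ is isotopic, in the complement of $J$, to a stabilization of $\partial H$. Each stabilization takes place in a ball missing $J$, so it adds a genus one summand to the spine in which the $\beta$ and $\gamma$ curves agree.
\end{proof}

\section{Uniform stabilization}\label{sec:uniform}

Let $V\subset Y_k$ be a disjoint union of handlebodies, each with two marked and framed points on its boundary. Let $M$ be the closure of $Y_k\setminus V$. It is connected, since each component of $V$ has connected boundary.

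A \defn{tangle} is a framed, properly embedded 1-manifold $\lambda\subset M$ whose boundary is the set of marked points. It may have closed components. A \defn{filling} $\tau$ consists of one framed trivial arc in each component of $V$, joining the two marked points. Thus $\lambda\cup\tau$ is a framed link in $Y_k$. We call $\lambda$ \defn{admissible} if $\lambda\cup\tau$ is admissible for every filling $\tau$.

Two tangles are \defn{slide equivalent} if they are related by isotopies of $M$ fixing $\partial M$ and by handle slides in $M$ of a component over a different, closed, component. Slide equivalence preserves admissibility. These definitions make sense when $V$ is empty, but for the rest of this section we assume that it is not.

\begin{definition}
A set $t$ of tunnels for $\lambda$, lying in the interior of $M$, is \defn{universal} if it is a tunnel system for $\lambda\cup\tau$ for every filling $\tau$.
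\end{definition}

\begin{lemma}\label{extend}
Every set $t_0$ of tunnels for $\lambda$ in the interior of $M$ is contained in a universal set.
\end{lemma}

\begin{proof}
Let $M'$ be the exterior of $\lambda\cup t_0$ in $M$. Let $P=M'\cap\partial V$, and let $R$ be the closure of $\partial M'\setminus P$. As $M'$ is connected and $P$ and $R$ are nonempty, we can build $M'$ from a collar of $P$ by attaching 1-handles and then 2-handles. The cocores of the 2-handles are arcs with ends on $R$. Move these ends along $R$ off the neighborhood of $t_0$, extend them to $\lambda$, and add the resulting arcs to $t_0$ to obtain $t$.

The exterior of $\lambda\cup t$ in $M$ is connected, and it consists of the collar of $P$ and the 1-handles. For any filling $\tau$, the exterior of $\tau$ in $V$ is a union of handlebodies. So the exterior of $\lambda\cup\tau\cup t$ in $Y_k$ is a connected manifold obtained from handlebodies by attaching 1-handles. It is therefore a handlebody.
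\end{proof}

\begin{lemma}\label{oneslide}
Suppose that $\lambda'$ is obtained from an admissible tangle $\lambda$ by one handle slide. There are universal sets $t$ for $\lambda$ and $t'$ for $\lambda'$ such that $\T(\lambda\cup\tau,t)\cong\T(\lambda'\cup\tau,t')$ for every filling $\tau$.
\end{lemma}

\begin{proof}
Let the slide be over the closed component $K$, along a band with core $e$. By Lemma \ref{extend}, there is a universal set $t$ containing $e$.

Let $U$ be a regular neighborhood of $K\cup e$. It is a solid torus with core $K$, and it meets $\lambda\setminus K$ in one short arc $a$. We may take $N(\lambda\cup e)$ to be the union of $U$ with a thin neighborhood of the rest of $\lambda$. The slide can be performed in $U$, where it replaces $a$ by an arc $a'$ with the same ends.

The exterior of $K$ in $U$ is $T^2\times I$, and there $a$ is parallel into $\partial U$. So is $a'$: after untwisting the band by an isotopy that moves the ends, it consists of two vertical arcs joined by an arc in a level torus. Hence there is a diffeomorphism $h$ of $U$ that fixes $K$, preserves small disks in $\partial U$ about the two ends, and takes $a$ to $a'$. It follows that $N(\lambda\cup e)$ is also a regular neighborhood of $\lambda'\cup h(e)$. Extending the other tunnels through this neighborhood to $\lambda'$, we obtain a set $t'$ of tunnels with $N(\lambda'\cup t')=N(\lambda\cup t)$. In particular, $t'$ is universal.

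For any filling $\tau$, the two trisections have the same $H_\alpha$ and the same $H_\beta$. The links $\lambda\cup\tau$ and $\lambda'\cup\tau$ differ by a handle slide inside $H_\beta$, so the surgeries of $H_\beta$ along them are diffeomorphic relative to the boundary. Thus the spines are diffeomorphic.
\end{proof}

\begin{proposition}\label{uniform}
Let $\lambda$ and $\lambda'$ be slide equivalent admissible tangles, with universal sets $t$ and $t'$. There is an integer $g_0$ such that, for every $g\geq g_0$ and every filling $\tau$,
\[
\T(\lambda\cup\tau,t)^g\cong\T(\lambda'\cup\tau,t')^g.
\]
\end{proposition}

\begin{proof}
The conclusion defines a transitive relation on pairs $(\lambda,t)$. Suppose first that $\lambda=\lambda'$. After a small isotopy, $t$ and $t'$ are disjoint. By Lemma \ref{extend}, their union lies in a universal set $t''$, and by Lemma \ref{nested}, we may take $g_0=|t''|+1$.

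It is now enough to treat one isotopy or one slide, using any universal sets we like. For an isotopy, carry a universal set along with the tangle. For a slide, apply Lemma \ref{oneslide}.
\end{proof}

\section{Trisections from group presentations}\label{sec:presentations}

For a tangle $\kappa$, let $\widehat\kappa$ be obtained by adding a small 0-framed meridian $\mu_a$ to each component $a$ of $\kappa$, whether $a$ is an arc or a circle. When $V$ is empty, $\widehat\kappa$ is admissible and $X(\widehat\kappa)$ is the double of the manifold obtained from $W_k$ by attaching 2-handles along $\kappa$; see \cite[Section 4.6]{GS}.

In general, a component of $\kappa\cup\tau$ may receive several meridians in $\widehat\kappa\cup\tau$. Sliding the extra ones over the first turns them into split 0-framed unknots, each of which cancels a 3-handle. Therefore $\widehat\kappa$ is always admissible, and
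\begin{equation}\label{double}
X(\widehat\kappa\cup\tau)\cong X(\widehat{\kappa\cup\tau}).
\end{equation}

The next two lemmas are versions of the handle moves in Markov's argument \cite{Markov}. We include proofs because the moves must stay inside $M$. Throughout, $O$ denotes a $(+1)$-framed unknot in a small ball that misses the other components.

\begin{lemma}\label{replace}
Let $\kappa$ be a tangle containing $O$, and let $a\neq O$ be a component. Let $Z$ be obtained from $M$ by attaching a 2-cell along each closed component of $\kappa\setminus a$. Suppose that $\kappa'$ is obtained by replacing $a$ with a component $a'$, with any framing, that is homotopic to $a$ in $Z$ relative to its ends, if any. Then $\widehat\kappa$ and $\widehat{\kappa'}$ are slide equivalent.
\end{lemma}

\begin{proof}
Any strand not belonging to $\mu_a$ can be passed through $a$: move $\mu_a$ along $a$ to the crossing and slide the strand over it. This applies to strands of $a$ itself, and it changes no framing except possibly that of $a$. Hence every homotopy of $a$ in $M$ can be realized, up to the framing of $a$.

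Let $b\neq a$ be a closed component of $\kappa$. Slide $a$ over $b$ along any band, and then pass $\mu_b$ through $a$ so that it is again a small meridian of $b$. This multiplies the homotopy class of $a$ by an arbitrary conjugate of $b^{\pm1}$. By van Kampen's theorem, finitely many such moves and a homotopy in $M$ turn $a$ into $a'$.

To correct the framing, slide $a'$ over $O$, and pass $O$ and $\mu_O$ through $a'$ to split them off again. The only effect is to increase the framing of $a'$ by one. This move and its inverse produce every framing.
\end{proof}

\begin{lemma}\label{tietze}
Let $G=\langle x_1,\dots,x_k\mid r_1,\dots,r_m\rangle$ and let $n\geq k+m$. Let $J\subset Y_k$ be a framed link consisting of $O$, of knots representing $r_1,\dots,r_m$, and of $n$ further null-homotopic knots. Up to diffeomorphism, $X(\widehat J)$ depends only on $k$, $m$, $n$, and the isomorphism type of $G$. If $G$ is trivial, then $X(\widehat J)$ is a connected sum of copies of $\CP\#\CPbar$.
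\end{lemma}

\begin{proof}
Apply Lemma \ref{replace} with $V$ empty. It shows that $X(\widehat J)$ depends only on the list of relators, trivial ones included. It also shows that a trivial relator may be exchanged for any consequence of the others. In addition, we may introduce a new generator $y$ and a relator $y^{-1}u$, where $u$ is a word in the old generators, by adding a cancelling 1-handle and 2-handle before doubling.

Let $\langle y_1,\dots,y_k\mid s_1,\dots,s_m\rangle$ be another presentation of $G$, with $y_i=u_i(x)$ and $x_i=v_i(y)$ in $G$. Starting with the first presentation, introduce the $y_i$ and the relators $y_i^{-1}u_i$. Then exchange $k+m$ trivial relators for the words $x_i^{-1}v_i$ and $s_j$. Starting with the second presentation, the symmetric procedure leads to the same list of relators. This proves the first claim.

If $G$ is trivial, then $m\geq k$, and we may use the relators $x_1,\dots,x_k,1,\dots,1$. Choose the knots so that cancelling the 1-handles leaves an unlink with all framings $+1$. Its double is a connected sum of copies of $\CP\#\CPbar$.
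\end{proof}

We now come to the main construction. Each variable relator will be written as $uv^{-1}$, with $u$ stored in one handlebody and $v$ in another. Outside the handlebodies we can move a letter from one word to the other, or insert a fixed relator between them. As in Mihailova's work on subgroups of $F_k\times F_k$ \cite{Mihailova}, these finitely many operations carry out every derivation.

\begin{theorem}\label{familythm}
Let $G_0=\langle x_1,\dots,x_k\mid r_1,\dots,r_m\rangle$ and let $p\geq1$. There are an integer $g$ and an algorithm assigning to each $\mathbf w=(w_1,\dots,w_p)\in (F_k)^p$ a diagram of a genus $g$ trisection $\T(\mathbf w)$ of a closed 4-manifold $X(\mathbf w)$, such that:
\begin{enumerate}
\item The first sector is $W_k$, and the kernel of $F_k\to\pi_1(X(\mathbf w))$ is $\ncl{r_1,\dots,r_m,w_1,\dots,w_p}$.
\item If $w_i=w_i'$ in $G_0$ for all $i$, then $\T(\mathbf w)\cong\T(\mathbf w')$.
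\item The diffeomorphism type of $X(\mathbf w)$ depends only on the isomorphism type of its fundamental group. If that group is trivial, then $X(\mathbf w)$ is a connected sum of copies of $\CP\#\CPbar$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1:} The tangle.

Use a ball $B\subset Y_k$ as basepoint. Choose $2p$ disjoint roses with vertices in $B$, each with $k$ petals representing $x_1,\dots,x_k$. Let $V_1,\dots,V_{2p}$ be thin regular neighborhoods of the roses, and let $V$ be their union. Write $V_j=A_j\times I$, where $A_j\subset\mathbb R^2$ is a disk with $k$ holes, and identify $A_j$ with $A_j\times\{1\}\subset\partial V_j$. Near the vertex of the rose, mark a point $z_j^+$ in the interior of $A_j$ and a point $z_j^-$ in $\partial V_j\setminus A_j$. Inclusion identifies $\pi_1(A_j,z_j^+)$ with $F_k$.

Let $\kappa\subset M$ be a tangle with the following components:
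\begin{itemize}
\item for $1\leq i\leq p$ and each sign, an arc $a_i^\pm\subset B$ from $z_{2i-1}^\pm$ to $z_{2i}^\pm$;
\item knots representing $r_1,\dots,r_m$;
\item a cut system for each $V_j$, pushed into the interior of $M$;
\item the unknot $O$ and $k+m+p$ other small unknots.
\end{itemize}
The framings, other than that of $O$, are arbitrary. Attaching 2-cells to $M$ along the cut systems gives, up to homotopy equivalence, the complement of $2p$ balls in $Y_k$. So if $Z$ is obtained by attaching 2-cells to $M$ along all closed components of $\kappa$, then $\pi_1(Z)$ is naturally identified with $G_0$. Put $\lambda=\widehat\kappa$, and fix a universal set $t$ for $\lambda$.

\textbf{Step 2:} The fillings.

Let $\tau_0$ be a filling by short arcs in $B$. Choose a bicollar $\partial V\times[-1,2]$ that meets $V$ in $\partial V\times[-1,0]$, misses $t$, and meets $\lambda\cup\tau_0$ only in the vertical arcs through the marked points. We may suppose that the vertical arc through $z_j^+$ is framed by a constant vector field on $A_j\subset\mathbb R^2$.

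For $\mathbf u=(u_1,\dots,u_{2p})\in(F_k)^{2p}$, form $\tau(\mathbf u)$ from $\tau_0$ as follows. Replace each arc $z_j^+\times[-1,0]$ by the graph, in $A_j\times[-1,0]$, of a loop representing $u_j$, and frame it by the same vector field. The new arcs of the filling are trivial, since moving the end $z_j^+$ back along the loop returns them to $\tau_0$. Homotopic loops give isotopic framed graphs, so $\tau(\mathbf u)$ is well defined up to isotopy relative to $\partial V$. The component of $\kappa\cup\tau(\mathbf u)$ containing $a_i^\pm$ represents $u_{2i-1}u_{2i}^{-1}$. Set
\[
\mathcal S(\mathbf u)=\T(\lambda\cup\tau(\mathbf u),t).
\]

\textbf{Step 3:} Finitely many moves.

Let $\Lambda$ be the subgroup of $(F_k)^{2p}$ consisting of all $\mathbf s$ such that $s_{2i-1}=s_{2i}$ in $G_0$ for each $i$. It is generated by the finitely many tuples that equal some $(x_j,x_j)$ or $(r_j,1)$ in one pair of positions $(2i-1,2i)$ and are trivial elsewhere. Indeed, conjugates of the $(r_j,1)$ by diagonal pairs generate all pairs $(s,1)$ with $s=1$ in $G_0$, and $(s,s')=(ss'^{-1},1)(s',s')$.

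Let $\mathbf s$ be one of these generators. Form $\kappa^{\mathbf s}$ from $\kappa$ by replacing each arc $z_j^+\times[0,1]$ by the framed graph of $s_j$, and put $\lambda^{\mathbf s}=\widehat{\kappa^{\mathbf s}}$. Reparametrize the bicollar so that $[-1,1]$ is taken to $[-1,0]$. This diffeomorphism of $Y_k$ fixes $t$. For every filling $\tau$, it takes $\lambda^{\mathbf s}\cup\tau$ to $\lambda\cup\tau'$ for some filling $\tau'$, because extending a trivial arc by a braid in a collar keeps it trivial. If $\tau=\tau(\mathbf u)$, then $\tau'=\tau(\mathbf{us})$. Hence $t$ is universal for $\lambda^{\mathbf s}$, and
\begin{equation}\label{shift}
\T(\lambda^{\mathbf s}\cup\tau(\mathbf u),t)\cong\mathcal S(\mathbf{us}).
\end{equation}

The tangles $\kappa$ and $\kappa^{\mathbf s}$ differ only in one arc $a_i^+$, which is replaced by an arc homotopic to $s_{2i-1}\cdot a_i^+\cdot s_{2i}^{-1}$. Since $s_{2i-1}=s_{2i}$ in $G_0=\pi_1(Z)$, these two arcs are homotopic in $Z$ relative to their ends. By Lemma \ref{replace}, $\lambda$ and $\lambda^{\mathbf s}$ are slide equivalent.

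Apply Proposition \ref{uniform} once for each generator $\mathbf s$, and let $g$ be the largest of the resulting integers. By \eqref{shift},
\[
\mathcal S(\mathbf{us})^g\cong\mathcal S(\mathbf u)^g
\]
for every generator $\mathbf s$ and \emph{every} $\mathbf u$. Replacing $\mathbf u$ by $\mathbf{us}^{-1}$ gives the same statement for $\mathbf s^{-1}$. All these trisections have genus $g$, so composing the diffeomorphisms requires no further stabilization. Thus the diffeomorphism type of $\mathcal S(\mathbf u)^g$ depends only on the coset $\mathbf u\Lambda$.

\textbf{Step 4:} Conclusion.

Define $\T(\mathbf w)=\mathcal S(w_1,1,w_2,1,\dots,w_p,1)^g$. Step 3 gives (2). The components of the link represent the $r_j$, the $w_i$, and the identity, which gives (1). Statement (3) follows from \eqref{double} and Lemma \ref{tietze}.

Finally, everything but the filling is fixed and may be taken to be piecewise linear. From $\mathbf w$ we can write down the filling, and hence a triangulation of the spine of $\mathcal S(w_1,1,\dots,w_p,1)$. Its three pieces are known to be handlebodies, so a search through subdivisions finds a complete disk system in each. Stabilizing the resulting diagram a fixed number of times gives a diagram of $\T(\mathbf w)$.
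\end{proof}

\section{The cut complex and common curves}\label{sec:cut}

The vertices of the \defn{cut complex} of $\Sigma$ are the isotopy classes of cut systems. Two vertices that differ in just one curve span an edge of \defn{type 0} if the two differing curves are disjoint, and an edge of \defn{type 1} if they meet once. The cut systems for $H_\alpha$, with the type 0 edges between them, form a connected graph $\Gamma_\alpha$. Let $d_\alpha$ be its path metric, and define $d_\beta$ and $d_\gamma$ in the same way.

A pair of cut systems is \defn{good} if their curves can be numbered $a_1,\dots,a_g$ and $b_1,\dots,b_g$ so that $a_i$ misses $b_j$ for $i\neq j$, and each $a_i$ is either parallel to $b_i$ or meets it once. In the latter case, $a_i$ and $b_i$ are \defn{dual}.

\begin{definition}[Kirby-Thompson \cite{KT}]\label{lengthdef}
The \defn{length} $\L(\T)$ of a trisection is the minimum of
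\[
d_\alpha(\alpha_\beta,\alpha_\gamma)+d_\beta(\beta_\alpha,\beta_\gamma)+d_\gamma(\gamma_\alpha,\gamma_\beta)
\]
over all cut systems $\alpha_\beta,\alpha_\gamma$ for $H_\alpha$, $\beta_\alpha,\beta_\gamma$ for $H_\beta$, and $\gamma_\alpha,\gamma_\beta$ for $H_\gamma$ such that $(\alpha_\beta,\beta_\alpha)$, $(\beta_\gamma,\gamma_\beta)$, and $(\gamma_\alpha,\alpha_\gamma)$ are good. The least length of a trisection of $X$ is $\L(X)$.
\end{definition}

Joining each good pair by type 1 edges gives a loop in the cut complex, and the sum above is its length minus $3g-k_1-k_2-k_3$. So $\L(\T)$ is the number denoted $L_{X,\T}$ in \cite{KT,ANO}. It depends only on the diffeomorphism type of $\T$. A standard trisection has a diagram in which all three pairs are good, and so has length zero.

Following \cite{BCTT}, a \defn{common curve} of a path is a curve that belongs to each of its vertices.

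\begin{lemma}\label{commonlemma}
Suppose that $(\alpha_\beta,\beta_\alpha)$ and $(\gamma_\alpha,\alpha_\gamma)$ are good and that $d_\alpha(\alpha_\beta,\alpha_\gamma)\leq\ell$. Then $\pi_1(X_1)$ has a free basis $S_1\sqcup S_2\sqcup S_3$, with $|S_1|\leq\ell$, such that the kernel of $\pi_1(X_1)\to\pi_1(X)$ is normally generated by $S_2$ together with some words in $S_1$ of length at most $2^\ell$.
\end{lemma}

\begin{proof}
Fix a path in $\Gamma_\alpha$ from $\alpha_\gamma$ to $\alpha_\beta$ with at most $\ell$ edges. Each edge changes one curve, so at most $\ell$ curves of $\alpha_\beta$ fail to be common. Let $\{\xi_a : a\in\alpha_\beta\}$ be the basis of $\pi_1(H_\alpha)$ dual to the disks bounded by $\alpha_\beta$. Call $\xi_a$ \defn{moved} if $a$ is not common.

We first follow a loop in $H_\alpha$ along one edge of the path. Suppose that the loop crosses the old disk system $n$ times. Cutting $H_\alpha$ along that system gives a ball, and the new curve bounds a disk $D$ dividing this ball in two. Each of the $n$ arcs of the loop in the ball is homotopic, relative to its ends, to an arc crossing $D$ at most once. After this homotopy, the loop crosses the new disk system at most $2n$ times, and its crossings with the retained disks are unchanged.

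Now let $c$ be a curve of $\gamma_\alpha$. If $c$ is parallel to a curve of $\alpha_\gamma$, it is trivial in $\pi_1(H_\alpha)$. Otherwise, it crosses $\alpha_\gamma$ exactly once, at its dual curve $a$. Applying the previous paragraph at each edge, we find that, up to conjugation and inversion:
\begin{enumerate}
\item if $a$ is not common, then $c$ is a word of length at most $2^\ell$ in the moved generators;
\item if $a$ is common, then $c=\xi_a u_a$, where $u_a$ is a word of length less than $2^\ell$ in the moved generators.
\end{enumerate}

Since $(\alpha_\beta,\beta_\alpha)$ is good, passing to $\pi_1(X_1)$ kills each $\xi_a$ for which $a$ has a dual in $\beta_\alpha$. The surviving generators form a free basis. Let $S_1$ consist of the surviving moved generators, and delete the killed generators from the words above.

Consider a common curve $a$ whose generator survives. If $a$ has a dual in $\gamma_\alpha$, replace $\xi_a$ by $\xi_au_a$ and put this element in $S_2$. Since $u_a$ is a word in $S_1$, these replacements preserve the property of being a basis. If $a$ has no dual in $\gamma_\alpha$, then $a$ bounds a disk in all three handlebodies and $\xi_a$ occurs in none of the words above. Put $\xi_a$ in $S_3$.

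The kernel is normally generated by the curves of $\gamma_\alpha$. Each of them now gives either an element of $S_2$ or a word in $S_1$ of length at most $2^\ell$, and every element of $S_2$ occurs.
\end{proof}

\begin{theorem}\label{groupthm}
Let $X$ be a closed 4-manifold and let $\ell=\lfloor \L(X)/3\rfloor$. Then $\pi_1(X)$ is the free product of a free group and a group presented by at most $\ell$ generators and by relators of length at most $2^\ell$.
\end{theorem}

\begin{proof}
Choose a trisection and cut systems realizing $\L(X)$. One of the three terms in Definition \ref{lengthdef} is at most $\ell$. After relabelling, it is the first, and Lemma \ref{commonlemma} applies. The free factor has basis $S_3$.
\end{proof}

\section{Undecidable families of trisections}\label{sec:undecidable}

By the Novikov-Boone theorem, there is a finitely presented group $Q$ with unsolvable word problem; see \cite{Miller}. Fix one, with generators $q_1,\dots,q_d$. In this section, $w$ ranges over words in these generators, and $1$ is the empty word.

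Consider two equivalence relations on finite presentations $\langle x_1,\dots,x_k\mid R\rangle$. The first is isomorphism of the groups presented. The second, \defn{marked isomorphism}, holds when an automorphism of $F_k$ takes $\ncl R$ to $\ncl{R'}$. Both relations are enumerable: search for a pair of mutually inverse maps, together with derivations showing that they respect the relators.

\begin{lemma}\label{recursion}
Let $\sim$ be either of these relations. Suppose that $w\mapsto\mathcal P_w$ is a computable family of finite presentations on $x_1,\dots,x_k$, and that $\mathcal P_w\sim\mathcal P_1$ if and only if $w=1$ in $Q$. Let $\Omega$ be an enumerable set of words, none of which is trivial in $Q$. Then the presentations $\mathcal P_w$ with $w\notin\Omega$ lie in infinitely many equivalence classes.
\end{lemma}

\begin{proof}
If not, let $\mathcal P_{w_1},\dots,\mathcal P_{w_r}$ represent all of those classes except the class of $\mathcal P_1$. Then $w\neq1$ in $Q$ if and only if either $w\in\Omega$ or $\mathcal P_w\sim\mathcal P_{w_i}$ for some $i$. So the nontrivial words are enumerable. The trivial words are also enumerable, and hence the word problem for $Q$ is solvable, a contradiction.
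\end{proof}

\begin{theorem}\label{mainthm}
There is a standard trisection $\T_0$, of genus $g$ say, with the following property. For each $n\geq 1$, no algorithm halts on every genus $g$ diagram of a 4-manifold $X$ with $\L(X)\geq n$ and runs forever on every diagram of $\T_0$. In particular, given a genus $g$ diagram of a trisection $\T$, it is undecidable whether $\L(\T)=0$, and it is undecidable whether $\T$ is diffeomorphic to $\T_0$.
\end{theorem}

\begin{proof}
We use the Adian-Rabin construction in the form of \cite[Lemma 3.6]{Miller}, where only one relator depends on $w$. It provides a finite presentation of a group $G_0$, obtained by adding generators and relators to the presentation of $Q$, and a word $\rho(\omega)$ in the generators of $G_0$ and one more letter $\omega$. The group $G_w=G_0/\ncl{\rho(w)}$ is trivial if $w=1$ in $Q$, and contains a copy of $Q$ otherwise. Note that $\rho(w)=\rho(1)$ in $G_0$ whenever $w=1$ in $Q$. Let $k$ be the number of generators of $G_0$.

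Apply Theorem \ref{familythm} to $G_0$ with $p=1$, and put $X_w=X(\rho(w))$, so that $\pi_1(X_w)=G_w$. By part (3), $X(\rho(1))$ has a standard trisection. By stable uniqueness, there is a connected sum $\mathcal U$ of genus one trisections of $S^4$ such that $\T_0=\T(\rho(1))\#\,\mathcal U$ is standard. Let $g$ be its genus, and set
\[
\T_w=\T(\rho(w))\#\,\mathcal U.
\]
This is a genus $g$ trisection of $X_w$, and a diagram of it can be computed from $w$. By part (2), $\T_w\cong\T_0$ whenever $w=1$ in $Q$.

Suppose that an algorithm as in the statement exists for some $n$. Let $\Omega$ be the set of words $w$ such that it halts on our diagram of $\T_w$. This set is enumerable and contains no trivial word. If $w\notin\Omega$, then $\L(X_w)<n$. By Theorem \ref{groupthm}, $G_w$ is then the free product of a free group and a group from a fixed finite list. The free group is a quotient of $G_w$, so it has rank at most $k$. Thus only finitely many groups $G_w$ occur for $w\notin\Omega$, contradicting Lemma \ref{recursion}.

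A procedure deciding either question in the last sentence of the theorem would give such an algorithm for $n=1$: halt exactly when the answer is no.
\end{proof}

To keep the manifold fixed, we hold the group fixed and vary its generating pair. Generating sets were used to distinguish trisections by Islambouli \cite{Islambouli}. The group below is modeled on the wreath product embedding of B.~H.~Neumann and H.~Neumann \cite{NN}.

\begin{lemma}\label{wreath}
There are a finitely presented group $G_0=\langle x,y\mid R\rangle$, an integer $p$, and a computable family $w\mapsto\mathbf r(w)\in (F_2)^p$ such that the presentations $\mathcal P_w=\langle x,y\mid R,\mathbf r(w)\rangle$ satisfy the following:
\begin{enumerate}
\item All the $\mathcal P_w$ present isomorphic groups.
\item If $w=1$ in $Q$, then $\mathbf r(w)$ and $\mathbf r(1)$ agree, entry by entry, in $G_0$.
\item $\mathcal P_w$ is marked isomorphic to $\mathcal P_1$ if and only if $w=1$ in $Q$.
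\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1:} The group.

For $1\leq i\leq d$, take a dihedral group generated by involutions $f_{2i}$ and $f_{2i+1}$ whose product has twice the order of $q_i$ (infinite order if $q_i$ has infinite order). Amalgamate these groups successively with $Q$, identifying $[f_{2i},f_{2i+1}]=(f_{2i}f_{2i+1})^2$ with $q_i$. The result is a finitely presented group $E'$ containing $Q$. Let $E=E'*\langle z\mid z^2\rangle$ and put $f_0=f_1=z$. Then $E$ is generated by the involutions $f_0,\dots,f_{2d+1}$.

Let $m_j=2^j-2$ for $0\leq j\leq 2d+1$, and let $\nu=2^{2d+2}$. The differences $m_j-m_l$, taken over ordered pairs with $j\neq l$, are nonzero and distinct modulo $\nu$. Form the finitely presented group
\[
H=E^\nu\rtimes\langle b\mid b^\nu\rangle,\qquad b\,h^{(j)}b^{-1}=h^{(j+1)},
\]
where $h^{(j)}$ denotes $h\in E$ placed in coordinate $j\in\Z/\nu$. Put
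\[
a=\prod_{j=0}^{2d+1}f_j^{(-m_j)},\qquad b_w=b\,w^{(0)},\qquad G=\langle a,b\rangle\leq H.
\]
The element $a$ is an involution, and it has the entry $z$ in coordinates $0$ and $1$. Conjugation by $b_w$ shifts each entry forward one place. The entry passing from coordinate $0$ to coordinate $1$ is conjugated by $w$, and the others are unaltered.

Let $a_j=b_w^{m_j}ab_w^{-m_j}$. It is supported on the coordinates $m_j-m_l$, for $0\leq l\leq 2d+1$. If $j\geq2$, its entry in coordinate $0$ is $f_j$, since that entry has arrived from $-m_j$ without passing from $0$ to $1$. When $w=1$, the same holds for all $j$. For $j\neq l$, the supports of $a_j$ and $a_l$ meet only in $0$. Therefore
\begin{equation}\label{comm}
[a_j,a_l]=[f_j,f_l]^{(0)}\qquad\text{if $j,l\geq2$ or if $w=1$.}
\end{equation}

Take $w=1$. The subgroup $G\cap E^{(0)}$ is normalized by the $a_j$, whose entries in coordinate $0$ generate $E$. So it is normal in $E^{(0)}$, and by \eqref{comm} it contains the commutator subgroup. Conjugating by $b$ gives $[E,E]^\nu\leq G$. Since $E$ is generated by finitely many involutions, $[E,E]$ has finite index in $E$. Thus $G$ has finite index in $H$ and is finitely presented.

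\textbf{Step 2:} The generating pairs.

Define $\phi_w\colon F_2\to H$ by $\phi_w(x)=a$ and $\phi_w(y)=b_w$. Let
\[
c_i=[\,y^{m_{2i}}xy^{-m_{2i}},\ y^{m_{2i+1}}xy^{-m_{2i+1}}\,]\in F_2.
\]
By \eqref{comm}, $\phi_w(c_i)=q_i^{(0)}$ for every $w$. For a word $v$ in the $q_i$, let $\widetilde v\in F_2$ be obtained by substituting $c_i$ for $q_i$. Then $\phi_w(\widetilde v)=v^{(0)}$ for all $v$ and $w$. In particular, $w^{(0)}$ lies both in $G=\phi_1(F_2)$ and in the image of $\phi_w$. So that image is $G$.

We have $\phi_w([x,y])=a\cdot b_wab_w^{-1}$. The two factors are involutions whose supports meet only in coordinate $1$, where the product has the entry $zwzw^{-1}$. By the normal form for free products, this entry has infinite order unless $w=1$ in $Q$. Hence
\begin{equation}\label{test}
[x,y]^2\in\ker\phi_w\quad\text{if and only if}\quad w=1\text{ in }Q.
\end{equation}

\textbf{Step 3:} The presentations.

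Let $R$ consist of the words $\widetilde v$, where $v$ ranges over the relators of $Q$. Then $R\subset\ker\phi_w$ for every $w$. Since $G$ is finitely presented, $\ker\phi_1=\ncl{\rho_1,\dots,\rho_{p-1}}$ for some words $\rho_j$. Define endomorphisms $\theta_w$ and $\eta_w$ of $F_2$ that fix $x$ by
\[
\theta_w(y)=y\widetilde w^{-1},\qquad \eta_w(y)=y\widetilde w.
\]
Then $\phi_w\theta_w=\phi_1$ and $\phi_1\eta_w=\phi_w$. Set
\[
\mathbf r(w)=\big(\theta_w(\rho_1),\dots,\theta_w(\rho_{p-1}),\ y^{-1}\theta_w\eta_w(y)\big).
\]
These words lie in $\ker\phi_w$. Conversely, let $u\in\ker\phi_w$. Then $\eta_w(u)\in\ker\phi_1$, so $\theta_w\eta_w(u)$ lies in the normal closure of the first $p-1$ entries of $\mathbf r(w)$. Modulo the last entry, $\theta_w\eta_w(u)=u$. Thus $\ncl{R,\mathbf r(w)}=\ker\phi_w$, and $\mathcal P_w$ presents $G$. This proves (1).

If $w=1$ in $Q$, then $\widetilde w=1$ in $G_0$. So the projection $\pi\colon F_2\to G_0$ satisfies $\pi\theta_w=\pi\eta_w=\pi$, which proves (2) and one direction of (3). For the other direction, recall Nielsen's theorem \cite{Nielsen} that every automorphism of $F_2$ takes $[x,y]$ to a conjugate of $[x,y]^{\pm1}$. If an automorphism takes $\ker\phi_1$ to $\ker\phi_w$, it follows that $[x,y]^2\in\ker\phi_w$. By \eqref{test}, $w=1$ in $Q$.
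\end{proof}

\begin{theorem}\label{fixedthm}
There are a closed 4-manifold $X$ and an integer $g$ such that no algorithm computes $\L(\T)$ from a diagram of a genus $g$ trisection $\T$ of $X$. Nor does any algorithm decide whether two genus $g$ diagrams of $X$ describe diffeomorphic trisections.
\end{theorem}

\begin{proof}
Apply Theorem \ref{familythm} to the group $G_0$ and the integer $p$ of Lemma \ref{wreath}, and put $\T_w=\T(\mathbf r(w))$. By Lemma \ref{wreath}(1) and Theorem \ref{familythm}(3), these are genus $g$ trisections of a single manifold $X$. By Lemma \ref{wreath}(2) and Theorem \ref{familythm}(2), $\T_w\cong\T_1$ whenever $w=1$ in $Q$.

Suppose that length is computable for genus $g$ diagrams of $X$. Let $\ell=\L(\T_1)$ and
\[
\Omega=\{w:\L(\T_w)>\ell\}.
\]
This set is enumerable and contains no trivial word. If $w\notin\Omega$, then Lemma \ref{commonlemma} applies to $\T_w$ with this value of $\ell$. The first sector of $\T_w$ has fundamental group $F_2$, and there are only finitely many sets of words of length at most $2^\ell$ in two letters. So, up to automorphisms of $F_2$, there are only finitely many possibilities for the kernel of $F_2\to\pi_1(X)$. By Theorem \ref{familythm}(1), that kernel is $\ncl{R,\mathbf r(w)}$. Thus the $\mathcal P_w$ with $w\notin\Omega$ lie in finitely many marked isomorphism classes. In view of Lemma \ref{wreath}(3), this contradicts Lemma \ref{recursion}.

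Finally, a diffeomorphism $\T_w\cong\T_1$ restricts to the first sectors and so induces a marked isomorphism between $\mathcal P_w$ and $\mathcal P_1$. Hence $\T_w\cong\T_1$ if and only if $w=1$ in $Q$, and this is undecidable.
\end{proof}

\begin{remark}
Theorem \ref{mainthm} also rules out coarse estimates of length. Suppose that $f$ is a computable function from genus $g$ diagrams to the nonnegative integers, and that $f$ is bounded on exactly those sets of diagrams on which $\L$ is bounded. Then $f\leq C$ on all diagrams of $\T_0$, for some $C$, and $\L<n$ wherever $f\leq C$, for some $n$. The algorithm that halts exactly when $f>C$ contradicts the theorem.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ANO} N.~Asano, H.~Naoe, and M.~Ogawa, \emph{Some lower bounds for the Kirby-Thompson invariant}, arXiv:2302.07447.

\bibitem{K3} R.~\.I.~Baykur, R.~C.~Kirby, and D.~Ruberman, \emph{K3: A new problem list in low-dimensional topology}, American Mathematical Society, 2026.

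\bibitem{BCTT} R.~Blair, M.~Campisi, S.~A.~Taylor, and M.~Tomova, \emph{Kirby-Thompson distance for trisections of knotted surfaces}, arXiv:2002.03991.

\bibitem{DKLR} N.~M.~Dunfield, M.~Kegel, S.~Y.~Li, and Q.~Ren, \emph{Uncomputable trisection invariants of 4-manifolds}, arXiv:2608.27811.

\bibitem{GK} D.~Gay and R.~Kirby, \emph{Trisecting 4-manifolds}, Geom. Topol. \textbf{20} (2016), 3097--3132.

\bibitem{GS} R.~E.~Gompf and A.~I.~Stipsicz, \emph{4-manifolds and Kirby calculus}, Graduate Studies in Mathematics 20, American Mathematical Society, 1999.

\bibitem{Islambouli} G.~Islambouli, \emph{Nielsen equivalence and trisections of 4-manifolds}, arXiv:1804.06978.

\bibitem{KT} R.~Kirby and A.~Thompson, \emph{A new invariant of 4-manifolds}, Proc. Natl. Acad. Sci. USA \textbf{115} (2018), 10857--10860.

\bibitem{LP} F.~Laudenbach and V.~Po\'enaru, \emph{A note on 4-dimensional handlebodies}, Bull. Soc. Math. France \textbf{100} (1972), 337--344.

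\bibitem{Markov} A.~A.~Markov, \emph{The insolubility of the problem of homeomorphy}, Dokl. Akad. Nauk SSSR \textbf{121} (1958), 218--220.

\bibitem{MSZ} J.~Meier, T.~Schirmer, and A.~Zupan, \emph{Classification of trisections and the generalized property R conjecture}, Proc. Amer. Math. Soc. \textbf{144} (2016), 4983--4997.

\bibitem{Mihailova} K.~A.~Mihailova, \emph{The occurrence problem for direct products of groups}, Dokl. Akad. Nauk SSSR \textbf{119} (1958), 1103--1105.

\bibitem{Miller} C.~F.~Miller III, \emph{Decision problems for groups: survey and reflections}, Algorithms and classification in combinatorial group theory, MSRI Publ. 23, Springer, 1992, 1--59.

\bibitem{NN} B.~H.~Neumann and H.~Neumann, \emph{Embedding theorems for groups}, J. London Math. Soc. \textbf{34} (1959), 465--479.

\bibitem{Nielsen} J.~Nielsen, \emph{Die Isomorphismen der allgemeinen, unendlichen Gruppe mit zwei Erzeugenden}, Math. Ann. \textbf{78} (1917), 385--397.

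\bibitem{ST} M.~Scharlemann and A.~Thompson, \emph{Heegaard splittings of $(\text{surface})\times I$ are standard}, Math. Ann. \textbf{295} (1993), 549--564.

\bibitem{Zupan} A.~Zupan, \emph{Bridge and pants complexities of knots}, J. Lond. Math. Soc. (2) \textbf{87} (2013), 43--68.

\end{thebibliography}

\end{document}
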